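\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\elt}{\operatorname{elt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\val}[1]{\langle #1\rangle}
\renewcommand{\labelenumi}{\roman{enumi})}

\begin{document}

\title{Weak $n$-categories: multitopes as a skeleton of opetopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Cheng's theorem that the opetopes of Baez and
Dolan, formed with a category of objects, are equivalent to the
multitopes of Hermida, Makkai and Power. We regard a generalised
multicategory as a skeleton of a symmetric one, and show that the slice
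of a skeleton is a skeleton of the slice. The comparison is then the
inclusion of a full submulticategory, so no transformation of trees has
to be constructed or checked. We also recover the full embedding of
generalised multicategories in symmetric ones, and the description of
its image.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A definition of weak $n$-category must first say what shapes its cells
may have. John Baez and James Dolan \cite{BD} use opetopes, which they
obtain by repeatedly slicing a symmetric multicategory. Claudio Hermida,
Michael Makkai and John Power \cite{HMP} use multitopes, obtained by a
parallel process from generalised multicategories; these have no
symmetric action, but their composition may reorder sources. Our concern
is the proof that the two families of shapes agree.

This result is due to Eugenia Cheng \cite{C1}. She gives each symmetric
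multicategory a category of objects, so that slicing remembers
symmetries, and constructs a full embedding $\xi$ of generalised
multicategories in symmetric ones. Write $Q^+$ and $M_+$ for the
symmetric and generalised slices, and $I$ and $J$ for the trivial
multicategories of the two kinds. She proves that
\[
  \xi(M_+)\simeq\xi(M)^+
  \qquad\mbox{and}\qquad
  \xi(J_{k+})\simeq I^{k+}
\]
for all $M$ and all $k\ge0$. The objects on the two sides of the second
equivalence are the $k$-multitopes and the $k$-opetopes. Her proof takes
an equivalence $\phi:Q\to\xi(M)$ and builds a map
$\phi^+:Q^+\to\xi(M_+)$ by relabelling, twisting and combing trees. This
map is shown to be a morphism and then, in five further steps, to be an
equivalence.

Other comparisons pass through monads. In \cite{C2} Cheng relates
opetopes to the cartesian monads of Leinster (see \cite{L}). Kock,
Joyal, Batanin and Mascari \cite{KJBM} describe the slice of a
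polynomial monad by decorated trees whose inputs are their nodes.
Szawiel and Zawadowski \cite{SZ1} relate that slice to their web monoid,
an analogue of the construction in \cite{HMP}. For the correspondence
between polynomial monads and operads with free symmetric action, see
\cite{K,SZ2}.

We stay with the two original kinds of multicategory, and make two
changes to the argument. The main one is to reverse the direction of the
comparison. We find $\xi(M_+)$ inside $Q^+$, by listing the arrows of
$Q^+$ whose sources and target belong to $M$. This list replaces the
construction of $\phi^+$ and all the verifications concerning it. The
other change is to refer to inputs by name rather than by position. The
two kinds of multicategory then obey the same three laws, and $\xi$
needs no calculation with permutations.

Both changes have precedents. The idea that multitopes are
representatives of isomorphism classes of opetopes is stated informally
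in \cite[Section~1.4]{C1}, and our Lemma~\ref{induced} is the choice of
orbit representatives made in \cite[Proposition~2.8]{C1}. Indexing
inputs by finite sets is standard \cite{MSS,L}. What we add is the use of
the representatives as the inductive hypothesis
(Proposition~\ref{step}). The only outside result we use is the
description of operads by finite sets, stated in Section~\ref{sym}.

Section~\ref{overview} explains the argument informally. In
Section~\ref{multicats} we recall the two theories, construct $\xi$ and
introduce skeletons. In Section~\ref{opetopes} we recall the two slices
and compare them; the main result, Proposition~\ref{main}, follows by
induction.

\subsubsection*{Terminology}

\begin{enumerate}
\item The definitions are those of \cite{C1}, whose results we number as
in the arXiv version. In particular, opetopes are formed with a category
of objects, generalised multicategories are the 1-level ones of
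\cite{HMP}, and $M_+$ is the explicit form of function replacement used
in \cite[Section~3.2]{C1}.
\item We write $[k]=\{1,\dots,k\}$, and treat a set as a discrete
category when convenient.
\end{enumerate}

\section{Overview}\label{overview}

\subsection{What is a skeleton?}

The input faces of a cell have, in general, no preferred order. A
symmetric multicategory records every order, and a generalised
multicategory records just one. To pass from the first to the second,
keep one object from each isomorphism class. Then, among the arrows
between these objects, keep one from each orbit of the symmetric action.
If the action is free, a composite of kept arrows differs from a kept
arrow by a unique permutation. These permutations make the kept arrows
into a generalised multicategory, which we call a skeleton.

\subsection{Why does slicing preserve skeletons?}

An arrow of $Q^+$ is a tree of arrows of $Q$ with three further pieces
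of data: object-morphisms on the edges, an order on the leaves, and an
order on the nodes. Suppose that its sources and target lie in a
skeleton $M$. Then the edge labels must be identities, and the order on
the leaves is forced. Only the order on the nodes is free, and this is
exactly what the symmetric groups permute. So we obtain a skeleton of
$Q^+$ by choosing one order on the nodes of each tree, and that is how
$M_+$ is defined.

\section{The theory of multicategories}\label{multicats}

In either kind of multicategory, an arrow $f$ has a source
$s(f)=(x_1,\dots,x_k)$, a target $t(f)$, and a set of \emph{inputs}
$|f|=[k]$. A \emph{naming} of $f$ is a bijection from $|f|$ to a finite
set, whose elements are called \emph{names}.

\subsection{Symmetric multicategories}\label{sym}

\begin{definition}
A \emph{symmetric multicategory} $Q$ is a coloured symmetric operad in
sets, whose colours and operations we call objects and arrows, together
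with
\begin{itemize}
\item a category $o(Q)$ with the same objects, whose morphisms are
called \emph{object-morphisms};
\item an identity-on-objects functor $\iota$ from $o(Q)$ to the category
of unary arrows of $Q$.
\end{itemize}
Permutations act on the right, with $s(f\sigma)_i=s(f)_{\sigma(i)}$. We
call $Q$ \emph{object-discrete} if $o(Q)$ is discrete.

A \emph{morphism} $F:Q\to R$ consists of a map of operads and a functor
$o(Q)\to o(R)$ which agree on objects and commute with $\iota$. It is an
\emph{equivalence} if the functor is an equivalence and every map
$Q(x_1,\dots,x_k;x)\to R(Fx_1,\dots,Fx_k;Fx)$ is bijective. The
resulting category is $\cat{SymMulticat}$.
\end{definition}

An arrow lies \emph{over} a set $O$ of objects if its target and all its
sources are in $O$. These arrows, with the full subcategory of $o(Q)$ on
$O$, form the \emph{full submulticategory} $Q|_O$.

A \emph{named arrow} $f[b]$ of $Q$ is an arrow $f$ with a naming $b$,
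subject to the identifications $f[b]=(f\sigma)[b\sigma]$. It can be
\emph{renamed} along a bijection $c$, giving $f[cb]$. If $u=f[b]$ and
$v=g[c]$, and $s(f)_i=t(g)$, the \emph{graft} $u\circ_{b(i)}v$ is the
partial composite $f\circ_i g$ in which each input keeps its name. We
always suppose that names are chosen so as not to clash. Grafting is
well defined by the equivariance axioms, and it commutes with renaming.
The remaining axioms of an operad become
\begin{align*}
 1\circ_p u&=u=u\circ_p1
   &&\mbox{(the input of $1$ is named $p$),}\tag{U}\\
 (u\circ_pv)\circ_qw&=u\circ_p(v\circ_qw)
   &&\mbox{($q$ is a name of $v$),}\tag{A}\\
 (u\circ_pv)\circ_qw&=(u\circ_qw)\circ_pv
   &&\mbox{($p\ne q$ are names of $u$).}\tag{C}
\end{align*}

It is standard that operads may equally be defined in this way; see
\cite[Part~II, Section~1.7]{MSS} and, for several objects,
\cite[Appendix~A.2]{L}. Precisely, suppose given a set of named arrows
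for each finite family of source objects and each target, with
functorial renaming, identities, and a grafting that commutes with
renaming and satisfies (U), (A), (C). Then these are the named arrows of
an operad. Its arrows are those named by the sets $[k]$, the arrow
$u\sigma$ is $u$ renamed along $\sigma^{-1}$, and partial composition is
grafting followed by the usual renumbering. Maps of operads are the maps
of objects and named arrows that preserve sources, targets, renaming,
identities and grafting.

\subsection{Generalised multicategories}

\begin{definition}\label{gen}
A \emph{generalised multicategory} $M$ has a set $o(M)$ of objects, a
set $a(M)$ of arrows, identities $1_x$, and, whenever $s(f)_p=t(g)$, a
composite $f\circ_pg$ with target $t(f)$ and an \emph{amalgamating
bijection}
\[
  \alpha:(|f|\setminus\{p\})\amalg|g|\lra|f\circ_pg|
\]
that preserves source objects. Using $\alpha$ to refer to the inputs of
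a composite, we require
\begin{align*}
 1\circ_1f&=f=f\circ_p1,\\
 (f\circ_pg)\circ_qh&=f\circ_p(g\circ_qh) &&(q\in|g|),\\
 (f\circ_pg)\circ_qh&=(f\circ_qh)\circ_pg &&(q\in|f|\setminus\{p\}).
\end{align*}
Each equation must also be \emph{coherent}: the amalgamating bijections
carry each unused input of $f$, $g$ or $h$ to the same input on both
sides. (In $f\circ_p1$, the input of $1$ stands for $p$.)

A \emph{morphism} $(F,\theta):M\to N$ consists of maps $F$ on objects
and arrows, and bijections $\theta_f:|f|\to|Ff|$, such that
$t(Ff)=Ft(f)$, $s(Ff)_{\theta_f(i)}=Fs(f)_i$, $F1_x=1_{Fx}$ and
\begin{equation}\label{morphism}
  F(f\circ_pg)=Ff\circ_{\theta_f(p)}Fg,\qquad
  \theta_{f\circ_pg}\,\alpha=\alpha\,(\theta_f\amalg\theta_g).
\end{equation}
Morphisms are composed by composing the maps and the bijections. The
resulting category is $\cat{GenMulticat}$.
\end{definition}

A \emph{named arrow} $f[b]$ of $M$ is an arrow with a naming, this time
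with no identifications. Renaming is as before, and in a graft the
inputs again keep their names:
\begin{equation}\label{graft}
  f[b]\circ_{b(p)}g[c]=(f\circ_pg)\,[(b\amalg c)\,\alpha^{-1}].
\end{equation}
Here $b$ is restricted to $|f|\setminus\{p\}$, as $\theta_f$ is in
\eqref{morphism}. This formula visibly commutes with renaming.

\begin{lemma}\label{laws}
Data as in Definition~\ref{gen} form a generalised multicategory if and
only if their named arrows satisfy {\upshape(U)}, {\upshape(A)} and
{\upshape(C)}.
\end{lemma}

\begin{proof}
Each law asserts an equality of arrows and an equality of namings. The
first is the corresponding equation of Definition~\ref{gen}. By
\eqref{graft}, the name of an unused input follows that input through
the amalgamating bijections, so the second is its coherence.
\end{proof}

\subsection{Relationship between the two theories}

By Lemma~\ref{laws}, the named arrows of a generalised multicategory $M$
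are the named arrows of an object-discrete symmetric multicategory. We
call it $\xi(M)$. Its arrows are the $f[\sigma]$ with $\sigma$ a
permutation, and $f[\tau]\sigma=f[\sigma^{-1}\tau]$. These are the pairs
$(f,\sigma)$ of \cite[Section~2.3]{C1}, with the same action and
composition. We identify $f$ with $f[\id]$, and on morphisms we put
\[
  \xi F(f[b])=(Ff)[b\,\theta_f^{-1}].
\]

\begin{proposition}
This defines a full and faithful functor
\[\xi:\cat{GenMulticat}\lra\cat{SymMulticat}.\]
\end{proposition}

\begin{proof}
Every named arrow of $\xi(M)$ is uniquely a renaming of an arrow of $M$.
So a map of named arrows that preserves sources, targets and renaming is
freely determined by its values $f\mapsto(Ff)[\theta_f^{-1}]$, that is,
by data $(F,\theta)$. It preserves identities if and only if
$F1_x=1_{Fx}$. By \eqref{graft}, it preserves grafting if and only if
\eqref{morphism} holds. Composing two such maps composes the $F$'s and
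the $\theta$'s.
\end{proof}

We now describe how a generalised multicategory can sit inside a
symmetric one.

\begin{definition}
A \emph{skeleton} of a symmetric multicategory $Q$ is a set $O$ of
objects and a set $A$ of arrows over $O$ such that
\begin{itemize}
\item[(S1)] the inclusion of the discrete category $O$ in $o(Q)$ is an
equivalence;
\item[(S2)] every named arrow over $O$ is $f[b]$ for exactly one
$f\in A$ and one naming $b$.
\end{itemize}
\end{definition}

Thus (S2) says that the symmetric action on arrows over $O$ is free, and
that $A$ meets each orbit once.

\begin{lemma}\label{induced}
A skeleton $(O,A)$ of $Q$ has exactly one structure of generalised
multicategory $M$, with $o(M)=O$ and $a(M)=A$, for which
$f[b]\mapsto f[b]$ is an isomorphism $\xi(M)\cong Q|_O$.
\end{lemma}

\begin{proof}
An identity is alone in its orbit, so $1_x\in A$ for $x\in O$. Given
$f,g\in A$ with $s(f)_p=t(g)$, graft them in $Q$, naming the inputs of
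the result by $(|f|\setminus\{p\})\amalg|g|$. By (S2) the result is
$h[\alpha^{-1}]$ for unique $h\in A$ and $\alpha$. Formula \eqref{graft}
agrees with grafting in $Q$ precisely when we take $h$ and $\alpha$ as
the composite and its amalgamating bijection. The axioms then hold by
Lemma~\ref{laws}, and $Q|_O$ is object-discrete by (S1).
\end{proof}

In this situation we say that $M$ \emph{is a skeleton of} $Q$, and write
$\xi(M)=Q|_O$. For example, every $M$ is a skeleton of $\xi(M)$.

By (S1), each object $x$ receives exactly one object-morphism $e_x$ from
an element of $O$, and $e_x$ is invertible. So an arrow
$f:(x_1,\dots,x_k)\to x$ has a conjugate lying over $O$, namely
\begin{equation}\label{conjugate}
  \bar f=\iota(e_x^{-1})\circ f\circ
  (\iota(e_{x_1}),\dots,\iota(e_{x_k})).
\end{equation}

\begin{proposition}\label{retract}
\mbox{}
\begin{enumerate}
\item If $M$ is a skeleton of $Q$, the inclusion $\xi(M)\to Q$ is an
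equivalence. It has exactly one retraction, which is also an
equivalence.
\item Every equivalence $\xi(M)\to Q$ or $Q\to\xi(M)$ is such an
inclusion or retraction, for some identification of $M$ with a skeleton
of $Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) The inclusion is full, and is an equivalence by (S1). The map
$f\mapsto\bar f$ is equivariant, and it preserves composition because
adjacent $e$'s cancel. It sends each $\iota(a)$ to an identity because
$Q|_O$ is object-discrete, and it fixes $Q|_O$. So it is a retraction.
It is bijective on each set of arrows since the $e$'s are invertible,
and on object-categories it is a retraction of an equivalence. Finally,
any retraction $r$ sends the $e$'s to identities, so
$r(f)=r(\bar f)=\bar f$.

ii) Since $o(M)$ is discrete, an equivalence $\xi(M)\to Q$ is injective
on objects; let $O$ be its image. Likewise an equivalence $Q\to\xi(M)$
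is surjective on objects; let $O$ consist of one preimage of each
object. In both cases $O$ satisfies (S1), and the equivalence restricts
to an isomorphism between $\xi(M)$ and $Q|_O$. Take $A$ to be the set
corresponding to $a(M)$.
\end{proof}

Following \cite{C1}, call $Q$ \emph{freely symmetric} if $f\sigma=f$
implies $\sigma=\id$, and \emph{tidy} if in addition $o(Q)$ is
equivalent to a discrete category.

\begin{corollary}\label{tidy}
A symmetric multicategory is tidy if and only if it has a skeleton, that
is, if and only if it is equivalent to some $\xi(M)$. It is isomorphic
to some $\xi(M)$ if and only if it is object-discrete and freely
symmetric.
\end{corollary}

\begin{proof}
If $Q$ is tidy, choose $O$ to meet each isomorphism class once, and $A$
to meet each orbit of arrows over $O$ once. Conversely, given a
skeleton, $f\sigma=f$ implies $\bar f\sigma=\bar f$, so $\sigma=\id$ by
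(S2). Lastly, $Q|_O=Q$ exactly when $Q$ is object-discrete.
\end{proof}

\section{The theory of opetopes}\label{opetopes}

Our trees are finite, rooted and planar, so they have no non-trivial
automorphisms. The root and the leaves are edges with a free end, and a
node may have no incoming edges. The tree with no nodes is a single
edge, which is both root and leaf.

\subsection{The slice of a symmetric multicategory}

A \emph{$Q$-tree} is a tree whose nodes are labelled by arrows of $Q$
and whose edges are labelled by object-morphisms, as follows. At a node
labelled $g$ the incoming edges are indexed, from left to right, by
$|g|$. The label of the $p$th incoming edge has codomain $s(g)_p$, and
that of the outgoing edge has domain $t(g)$. Grafting all the labels of
a $Q$-tree $T$, with $\iota$ applied to those on edges, gives its
\emph{value} $\val T$. This is a named arrow whose names are the leaves
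of $T$. By (A) and (C) the order of grafting does not matter.

\begin{definition}
The objects of the \emph{slice} $Q^+$ are the arrows of $Q$. An arrow
$(f_1,\dots,f_n)\to f$ is a triple $(T,\rho,\tau)$, where
\begin{enumerate}
\item $T$ is a $Q$-tree;
\item $\rho:|f|\to\{\mbox{leaves of }T\}$ is a bijection with
$\val T=f[\rho]$;
\item $\tau:\{\mbox{nodes of }T\}\to[n]$ is a bijection such that each
node $N$ is labelled $f_{\tau(N)}$.
\end{enumerate}
In a named arrow, $\tau$ may take its values in any finite set.

Grafting is \emph{substitution}. Let the target of $(T',\rho',\tau')$ be
the label $g$ of a node $N$ of $T$. Remove $N$, join the root of $T'$ to
the outgoing edge of $N$, and join the leaf $\rho'(p)$ of $T'$ to the
$p$th incoming edge of $N$. Joined edges become one edge, labelled by
the composite of their labels. Each remaining node keeps its name and
the order of its incoming edges. The leaves are still those of $T$, and
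$\rho$ is kept. The identity on $f$ has one node, labelled $f$, with
identities on the edges and $\rho=\id$.

The category of objects is $o(Q^+)=\elt Q$. A morphism $g\to g'$ in it
is a tuple $(\sigma,a_1,\dots,a_k;a)$, consisting of a permutation and
object-morphisms, such that
\[
  g'=\bigl(\iota(a)\circ g\circ(\iota(a_1),\dots,\iota(a_k))\bigr)\sigma.
\]
Such a tuple is the same as an arrow $g\to g'$ of $Q^+$ with one node,
edge labels $a_1,\dots,a_k,a$, and $\rho=\sigma$. The functor $\iota$ of
$Q^+$ is this identification of $\elt Q$ with the category of unary
arrows.
\end{definition}

Substitution does not change the value, since $\val{T'}=g[\rho']$ and
$\iota$ is a functor. In each of (U), (A) and (C) the two sides have the
same nodes, joined in the same way by edges with the same labels, and
the same $\rho$. So $Q^+$ is a symmetric multicategory. Redrawing the
result of a substitution in the plane is the `combing' of \cite{BD,C1}.

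\subsection{The slice of a generalised multicategory}

An \emph{$M$-tree} is a $\xi(M)$-tree with all node labels in $a(M)$.
Its edge labels are identities, so they are just objects of $M$. We
define an arrow $t(T)\in a(M)$ and a bijection $\rho_T$ by
\[
  \val T=t(T)[\rho_T].
\]
By \eqref{graft}, $t(T)$ is the composite of the tree in $M$, and
$\rho_T$ is the matching of its inputs with the leaves given by the
amalgamating bijections. Fix also a numbering $\tau_T$ of the nodes of
each $M$-tree. In \cite{HMP} this comes from a free multicategory, but
our argument applies to any choice.

\begin{definition}\label{genslice}
The objects of the \emph{slice} $M_+$ are the arrows of $M$, and its
arrows are the $M$-trees. The source of $T$ is its list of node labels
in the order $\tau_T$, and the target is $t(T)$. The composite
$T\circ_mT'$ is the tree obtained by substituting $T'$, along
$\rho_{T'}$, for the node $\tau_T^{-1}(m)$. The amalgamating bijection
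sends the number of a node in $T$ or $T'$ to its number in
$T\circ_mT'$. The identities are the trees with one node.
\end{definition}

We need not check the axioms for $M_+$, as they follow from the next
proposition (with $Q=\xi(M)$) and Lemma~\ref{induced}.

\subsection{Comparison of the slices}

\begin{proposition}\label{step}
If $M$ is a skeleton of $Q$, then $M_+$ is a skeleton of $Q^+$, each
$M$-tree $T$ being identified with the arrow $(T,\rho_T,\tau_T)$.
\end{proposition}

\begin{proof}
Write $O=o(M)$ and $A=a(M)$. We list the named arrows of $Q^+$ over $A$.

Let $(T,\rho,\tau)$ be one, with target $f$. At each end of an edge of
$T$ stands a source or target of a node label or, if the end is free, of
$f$. All these objects are in $O$. By (S1) every edge label is therefore
an identity, and $T$ is an $M$-tree. Its value is computed in
$Q|_O=\xi(M)$, so $f[\rho]=t(T)[\rho_T]$, and (S2) gives $f=t(T)$ and
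$\rho=\rho_T$. Conversely, an $M$-tree with any naming $\tau$ of its
nodes gives a named arrow over $A$. So the list consists of the triples
\begin{equation}\label{list}
  (T,\rho_T,\tau)=(T,\rho_T,\tau_T)\,[\tau\tau_T^{-1}],
\end{equation}
one for each $M$-tree $T$ and each naming. This is (S2) for $M_+$.

The unary arrows in this list are identities, so $A$ is a discrete full
subcategory of $\elt Q$. Any arrow $g$ of $Q$ is isomorphic in $\elt Q$
to $\bar g$, by \eqref{conjugate}, and $\bar g=f\sigma\cong f$ for some
$f\in A$. This is (S1) for $M_+$.

Finally, the triples \eqref{list} are grafted by substituting along
$\rho_{T'}$, with each node keeping its name. So the composites and
amalgamating bijections given by Lemma~\ref{induced} are those of
Definition~\ref{genslice}.
\end{proof}

\begin{corollary}\label{slices}
\mbox{}
\begin{enumerate}
\item For every generalised multicategory $M$ we have
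$\xi(M_+)\simeq\xi(M)^+$.
\item Every equivalence $\phi:Q\to\xi(M)$ induces an equivalence
$Q^+\to\xi(M_+)$.
\item If $Q$ is tidy, then $Q^+$ is tidy; in particular $\elt Q$ is
equivalent to a discrete category.
\end{enumerate}
\end{corollary}

\begin{proof}
For ii), Proposition~\ref{retract} makes $M$ a skeleton of $Q$. Then
$M_+$ is a skeleton of $Q^+$, and we take the retraction. Part i) is the
case $\phi=1$. Part iii) follows from Proposition~\ref{step} and
Corollary~\ref{tidy}.
\end{proof}

Although we do not need this, the retraction in ii) is the morphism
$\phi^+$ of \cite[Proposition~3.1]{C1}. That morphism twists the
branches at a node labelled $f$ by $\sigma$, where $\phi(f)=g[\sigma]$.
For $f$ in the skeleton $\sigma$ is the identity, and the formula for
$\phi^+$ reduces to \eqref{list}. Thus $\phi^+$ is a retraction, and
there is only one.

\subsection{Opetopes and multitopes}

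Let $I$ be the object-discrete symmetric multicategory with one object
and one arrow, and $J$ the generalised multicategory with one object and
one arrow. Write $I^{k+}$ and $J_{k+}$ for the results of slicing them
$k$ times. The category of \emph{$k$-opetopes} is
$\mathbb{C}_k=o(I^{k+})$, and the set of \emph{$k$-multitopes} is
$P_k=o(J_{k+})$.

\begin{proposition}\label{main}
For every $k\ge0$, $J_{k+}$ is a skeleton of $I^{k+}$. Hence
\[
  \xi(J_{k+})\simeq I^{k+},
\]
with an equivalence in each direction.
\end{proposition}

\begin{proof}
$J$ is a skeleton of $I$. Apply Proposition~\ref{step} $k$ times, and
then Proposition~\ref{retract}.
\end{proof}

Condition (S1) for this skeleton is the comparison of shapes.

\begin{corollary}
For every $k\ge0$ we have $P_k\simeq\mathbb{C}_k$. Each $k$-opetope is
isomorphic to exactly one $k$-multitope, by exactly one isomorphism.
\end{corollary}

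\end{document}
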